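\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\def\CT{\mathop{\mathrm{CT}}}
\def\ZZ{\mathbb{Z}}
\def\NN{\mathbb{N}}

\begin{document}

\title{The Multi-Component $q$-Baker--Forrester Constant Term Identity in Every Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the multi-component $q$-Baker--Forrester identity from one set of variables to a chain of $r$ sets, coupled as in the Selberg integral of type $A_r$. The number and the sizes of the components are arbitrary, and Aomoto factors are allowed. The proof is elementary and consists in counting the zeros of a polynomial. The components have to be arranged along the chain in a cyclic order. We show that this hypothesis cannot be dropped, and in rank two we determine exactly when a product formula exists.
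\end{abstract}

\section{Introduction}

Among the descendants of Dyson's constant term identity \cite{dyson} is the following formula, conjectured by Forrester \cite{forrester} in 1995. We write $\CT$ for the constant term, $\NN$ for the nonnegative integers, $[n]$ for $\{1,\dots,n\}$, and $\chi(S)$ for the truth value, $0$ or $1$, of a statement $S$.

\begin{thm}\label{t-forrester}
Let $a,b,k\in\NN$ and $0\le m\le n$. Put $k_{uw}=k+\chi(u,w\le m)$ and $\sigma_u=\sum_{w=u+1}^n k_{uw}$. Then
\[
\CT_x\prod_{u=1}^n\Big(1-\frac{x_u}{x_0}\Big)^{a}\Big(1-\frac{x_0}{x_u}\Big)^{b}
\prod_{1\le u\ne w\le n}\Big(1-\frac{x_u}{x_w}\Big)^{k_{uw}}
=m!\prod_{u=1}^n\frac{(a+b+\sigma_u)!\,(k+\sigma_u)!}{(a+\sigma_u)!\,(b+\sigma_u)!\,k!}.
\]
\end{thm}

The case $m=0$ is due to Morris \cite{morris}, and Aomoto \cite{aomoto} showed that in this case $a$ may be raised by $1$ for some of the variables. Gessel, Lv, Xin, and Zhou \cite{glxz} treated the Dyson, Morris, and Aomoto identities by a single polynomial method, which also gave Theorem \ref{t-forrester} for $m=2,3,n-1$ and for $n\le5$. The full theorem was proved by K\'arolyi, Nagy, Petrov, and Volkov \cite{knpv}, together with its $q$-analog and an Aomoto extension. Baker and Forrester \cite{bf} had conjectured a $q$-identity with any number of components, the exponent being $k+1$ within a component and $k$ between components. This was proved by Zhou \cite{zhou25}. Symmetric functions were inserted into the two-component identity by Xin and Zhou \cite{xz} and by Huang, Jiang, and Zhou \cite{hjz}. The parafermionic Selberg integrals of \cite{bfl} are related to the case of $q=1$ and components of nearly equal sizes.

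All these results have rank one. Selberg's integral, which is equivalent to the Morris identity, was extended to type $A_2$ by Tarasov and Varchenko \cite{tv} and to type $A_r$ by Warnaar \cite{warnaar}. There one has $r$ sets of variables, each coupled to the next. Zhou \cite{zhou23} found a $q$-Morris identity of type $A_r$, different from the one below. These higher rank formulas have a single component.

In this paper we allow any rank and any components at the same time. Fix integers $n=N_1\ge N_2\ge\cdots\ge N_r\ge1$ and a coloring of $[n]$, and write $u\sim w$ if $u$ and $w$ have the same color. The color classes are the components. Let
\[
\nu_u^{(N)}=\#\{w: u<w\le N,\ w\sim u\}.
\]
We call the coloring \emph{cyclic} if $\nu_1^{(N)}\ge\nu_2^{(N)}\ge\cdots\ge\nu_N^{(N)}$ for every $N\le n$. Informally, the colors take turns, and new colors may join the rotation, as in $1,1,1,2,1,2,3,1,2,3$. Every list of component sizes is realized by a cyclic coloring (Lemma \ref{l-cyclic}).

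Let $a_1,\dots,a_r,b,k\in\NN$. Put $k_{uw}=k+\chi(u\sim w)$, so that $k_{uu}=k+1$. Let $\epsilon_{uw}$ be $1$ if the last occurrence of the color of $u$ comes after that of the color of $w$, and $0$ otherwise. For $u\le N_s$ define
\begin{gather*}
b_{1,u}=b,\qquad b_{s,u}=k+\sum_{N_s<w\le N_{s-1}}k_{uw}\quad(s\ge2),\qquad
M_{s,u}=\sum_{t<s}a_t+\sum_{t\le s}b_{t,u},\\
\sigma_{s,u}=\sum_{u<w\le N_s}k_{uw},\qquad \alpha_{s,u}=\sum_{t\ge s,\ N_t\ge u}a_t .
\end{gather*}
With $(z)_c=(1-z)(1-qz)\cdots(1-q^{c-1}z)$, consider
\begin{multline}\label{e-H}
H=\prod_{s=1}^r\ \prod_{u\le N_s}
\Big(q^{1-M_{s,u}}\frac{x_0}{x_{s,u}}\Big)_{b_{s,u}}
\Big(q^{M_{s,u}}\frac{x_{s,u}}{x_0}\Big)_{a_s}
\prod_{\substack{w\le N_s\\ w\ne u}}\Big(q^{\epsilon_{uw}}\frac{x_{s,u}}{x_{s,w}}\Big)_{k_{uw}}\\
\times\prod_{s=2}^r\ \prod_{u\le N_s}\ \prod_{w\le N_{s-1}}
\Big(q^{\epsilon_{wu}-k}\frac{x_{s-1,w}}{x_{s,u}}\Big)_{k_{uw}}^{-1},
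\end{multline}
where the last factors are expanded in nonnegative powers of $x_{s-1,w}/x_{s,u}$.

\begin{thm}\label{t-main}
For every cyclic coloring,
\begin{equation}\label{e-main}
\CT_x H=\prod_{s=1}^r\prod_{u=1}^{N_s}\big(\nu_u^{(N_s)}+1\big)
\frac{(q)_{\alpha_{s,u}+b_{s,u}+\sigma_{s,u}}\,(q)_{k+\sigma_{s,u}}}
{(q)_{\alpha_{s,u}+\sigma_{s,u}}\,(q)_{b_{s,u}+\sigma_{s,u}}\,(q)_k}.
\end{equation}
\end{thm}

The case $r=1$ is Zhou's theorem \cite{zhou25}. The case of one color is a constant term counterpart of Warnaar's integral, whose condition on the exponents corresponds to our choice of $b_{s,u}$ for $s\ge2$. We claim no novelty for these two cases. Theorem \ref{t-general} is a more general form with Aomoto factors on every level, and Section \ref{s-app} extends \eqref{e-main} to complex parameters.

One would like a product formula for every coloring, but there is none. Say that $\CT_xH$ at $q=1$ \emph{has a product formula} if, as a function of $a_1,\dots,a_r,b,k$, it is a constant times a quotient of products of factorials of linear polynomials with integer coefficients.

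\begin{thm}\label{t-converse}
Let $q=1$, $r=2$, $N_1=n$, and $N_2=m$, and take any coloring of $[n]$. Then $\CT_xH$ has a product formula if and only if
\begin{equation}\label{e-cond}
\nu^{(n)}_u\ge\nu^{(n)}_w\quad\text{whenever } u\le m<w .
\end{equation}
Consequently, a coloring is cyclic if and only if its restrictions to initial segments $[N_1]$ give product formulas for all $r$ and all $N_1\ge\cdots\ge N_r$.
\end{thm}

For example, take $n=3$, $m=1$, $a_1=0$, and $a_2=b=k=1$. The cyclic coloring $1,1,2$ gives $100$, while $1,2,2$ gives $86=2\cdot43$. For $r\ge3$ and one fixed choice of the $N_s$, we do not decide whether a product formula can occur outside our hypotheses.

As in \cite{gx,glxz}, our proof determines a polynomial from its zeros and one further value. The polynomial is obtained by interpolation on a grid where a single point survives, a technique of Karasev and Petrov \cite{kp} developed in \cite{kn,knpv}. What we add is a grid with gaps that depend on the color, and a counting lemma that passes through all the levels. Zeros are counted with multiplicity, so no rationality argument is needed. The passage from one level to the next is modeled on integral representations of Jack and interpolation polynomials \cite{amos,okounkov} and on Sahi's kernel \cite{sahi}; a denominator of our shape, with one extra variable, appears in \cite{zhou25}. Merging position and color into one linear order is suggested by Uglov's work \cite{uglov}.

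\section{Rods, polynomials, and a counting lemma}\label{s-rods}

This section sets up a constant term more general than \eqref{e-main}. Lemma \ref{l-poly} attaches a polynomial to it, and Lemma \ref{l-count} will supply the zeros of this polynomial. Throughout, $q$ is an indeterminate, $k\in\NN$, and the colors are $1,\dots,K$.

\subsection{Sites and rods}

A \emph{site} of color $p$ is a pair $(j,p)$ with $j\in\ZZ$. Sites are ordered lexicographically, and $(j,p)+h$ means $(j+h,p)$. We identify integers with constant vectors in $\ZZ^K$. A vector $W\in\ZZ^K$ is \emph{balanced} if $W_1\ge\cdots\ge W_K\ge W_1-1$. We write $(j,p)<W$ if $j<W_p$, and $(j,p)\ge W$ otherwise. For balanced $W$ and $W'$,
\begin{itemize}
\item[(B1)] the sites $<W$ form an initial segment of the order;
\item[(B2)] any two entries of $W-W'$ differ by at most $1$.
\end{itemize}

The \emph{rod} of a site $\xi$ is the closed interval $[\xi,\xi+k]$. The sites of color $p$ in the rod of $(j,p')$ are the $(j+e,p)$ with $e\in I(p,p')$, where
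\[
I(p,p')=\begin{cases}\{0,\dots,k\}&\text{if }p=p',\\ \{0,\dots,k-1\}&\text{if }p>p',\\ \{1,\dots,k\}&\text{if }p<p'.\end{cases}
\]
Sites with pairwise disjoint rods are called \emph{separated}. A rod contains at most one member of a separated set.

To \emph{place} a variable $x$ of color $p$ at $(j,p)$ is to set $x=q^{-j}$. For variables $x$ and $y$ of colors $p$ and $p'$, let
\[
\rho(x,y)=\prod_{e\in I(p,p')}(1-q^{e}x/y),\qquad
\bar\rho(x,y)=\prod_{e\in I(p,p')}(1-q^{-e}y/x).
\]
For placed variables, each of these vanishes exactly when $x$ lies in the rod of $y$.

\subsection{The general constant term}

The data are a vector $L_1\in\ZZ^K$ and vectors $n_1,b_1,a_1,\dots,a_r,e_2,\dots,e_r\in\NN^K$. For $s\ge2$ put $n_s=\max(n_{s-1}-e_s,0)$, entry by entry. Let $N_s$ be the sum of the entries of $n_s$, assume $N_r\ge1$, and put $N_{r+1}=0$. Define
\[
b_s=e_s+(N_{s-1}-N_s+1)k\quad(s\ge2),\qquad M_s=L_s+b_s,\qquad L_{s+1}=M_s+a_s .
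\]
The data are \emph{admissible} if $L_1,\dots,L_{r+1}$ and $M_1,\dots,M_r$ are all balanced. We assume this in Sections \ref{s-rods} and \ref{s-proof}.

Level $s$ is a set $X_s$ of variables, $n_{s,p}$ of which have color $p$. For $x\in X_s$ of color $p$, let
\[
\omega_s(x)=\prod_{L_{s,p}\le j<M_{s,p}}(1-q^{-j}x_0/x)\prod_{M_{s,p}\le j<L_{s+1,p}}(1-q^{j}x/x_0).
\]
Starting from $R_{r+1}=1$, define
\[
F_s=R_{s+1}\prod_{x\in X_s}\omega_s(x)\prod_{x\ne y\in X_s}\rho(x,y),\qquad Z_s=\CT_{X_s}F_s,
\]
and, for $s\ge2$,
\[
R_s=\CT_{X_s}\frac{F_s}{\prod_{x\in X_s,\,y\in X_{s-1}}\bar\rho(x,y)} .
\]
Denominators are always expanded in powers of $1/x$ for $x\in X_s$. Put $Z_{r+1}=1$. Our aim is to find $Z_1$. Deleting the first $s-1$ levels leaves admissible data with constant term $Z_s$.

Let $\delta_s=\sum_{t\ge s}\sum_p n_{t,p}a_{t,p}$. By descending induction, $F_s$ is a Laurent polynomial, homogeneous of degree $0$ in $x_0$ and $X_s$ and of degree at most $\delta_s$ in $1/x_0$, while $R_s$ is a polynomial of degree at most $\delta_s$ in the ratios $y/x_0$, $y\in X_{s-1}$. Both are symmetric in the variables of each color.

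A \emph{cell} is a pair $(p,i)$ with $0\le i<n_{1,p}$. Let $E_t=e_2+\cdots+e_t$, with $E_1=0$. The \emph{depth} of $(p,i)$ is the largest $d\le r$ with $i\ge E_{d,p}$. Thus $n_{t,p}$ cells of color $p$ have depth at least $t$. For a cell of depth $d$ put
\[
\alpha(p,i)=a_{1,p}+\cdots+a_{d,p}.
\]
The sum of $\alpha$ over all cells is $\delta_1$. We regard a vector as the function on cells that depends only on $p$. For an integer function $f$ on cells and $u\in[N_1]$, let
\[
[f]_u=\big(\text{the $u$th largest of the numbers } i+f(p,i)\big)+(N_1-u)k .
\]
These numbers decrease weakly with $u$. For $f\ge0$ put $\Pi(f)=\prod_u(q)_{[f]_u}$.

\subsection{An interpolating polynomial}

A finite set $C$ of sites \emph{fits level $s$} if it has exactly $b_{s,p}+(N_s-1)k+n_{s,p}$ sites of color $p$ whenever $n_{s,p}>0$. For such a set let
\[
G_s(C)=\CT_{X_s}\frac{F_s}{\prod_{x\in X_s}\prod_{(j,p(x))\in C}(1-q^{-j}/x)},
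\]
where $p(x)$ is the color of $x$. A \emph{configuration} over $C$ is a placement of $X_s,\dots,X_r$ such that each level is separated, $X_s$ lies in $C$, and for $t>s$ every variable of $X_t$ lies in the rod of a variable of $X_{t-1}$.

\begin{lem}\label{l-poly}
Let $C$ fit level $s$. Then $G_s(C)$ is a polynomial in $1/x_0$ of degree at most $\delta_s$, with constant term $Z_s$. We have
\begin{equation}\label{e-sum}
G_s(C)=\sum\frac{F_s}{\prod_{x\in X_s}\prod'_{(j,p(x))\in C}(1-q^{-j}/x)},
\end{equation}
where the sum is over separated placements of $X_s$ in $C$, and the prime omits the site of $x$. In each term, $R_{s+1}=G_{s+1}(U)$, where $U$ is the union of the rods of $X_s$ (if $s<r$). Hence $G_s(C)$ is a $\mathbb{Q}(q)$-linear combination of the values of $\prod_{t\ge s}\prod_{x\in X_t}\omega_t(x)$ at the configurations over $C$.
\end{lem}

\begin{proof}
Write $F_s=\sum_{i\le\delta_s}x_0^{-i}F_{s,i}$, where $F_{s,i}$ is homogeneous of degree $i$ in $X_s$. The expanded denominator is $1$ plus terms of negative degree. So $i<0$ contributes nothing and $i=0$ contributes $Z_s$, which proves the first statement.

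If $c_0,\dots,c_m$ are distinct and nonzero, and $f$ is a Laurent polynomial with no power below $x^{-m}$, then
\[
\CT_x\frac{f(x)}{\prod_{j}(1-c_j/x)}=\sum_{j}\frac{f(c_j)}{\prod_{l\ne j}(1-c_l/c_j)} .
\]
Indeed, the left side is the integral of $x^mf(x)/\prod_j(x-c_j)$ over a large circle, divided by $2\pi i$. A variable of color $p$ occurs in $F_s$ with exponent at least $-(b_{s,p}+(N_s-1)k+n_{s,p}-1)$, so we may apply this formula to each variable. A placement that is not separated makes $\prod\rho(x,y)$ vanish. This gives \eqref{e-sum}.

For a separated placement, $U$ has $N_sk+n_{s,p}$ sites of color $p$. If $n_{s+1,p}>0$ then $n_{s,p}=n_{s+1,p}+e_{s+1,p}$, and so $U$ fits level $s+1$. The denominator of $R_{s+1}$ becomes that of $G_{s+1}(U)$. The last statement follows by iteration.
\end{proof}

\subsection{Counting zeros}

Fix a configuration with first level $s$ and an integer $h$. Let $z(h)$ be the number of variables $x$, on all levels $t$, such that
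\[
x\in X_t\quad\text{and}\quad L_t-h\le x<L_{t+1}-h,
\]
where we identify a placed variable with its site. By the definition of $\omega_t$, the product $\prod_t\prod_x\omega_t(x)$ vanishes at $x_0=q^h$ to order $z(h)$. Let $A(h)$ be the number of $x\in X_s$ with $x<L_s-h$.

The next two lemmas are stated for $s=1$. In both, $V$ is a balanced vector and
\[
\ell_t(p,i)=i+(a_1+\cdots+a_t+M_1-V)_p .
\]

\begin{lem}\label{l-order}
If a cell $c$ has depth $d$ and a cell $c'$ has greater depth, then $\ell_d(c)\le\ell_d(c')$.
\end{lem}

\begin{proof}
The vector $W=E_{d+1}+a_1+\cdots+a_d+M_1-V$ differs from $M_{d+1}-V$ by a constant. If $c$ and $c'$ have colors $p$ and $p'$, then (B2) gives $\ell_d(c)\le W_p-1\le W_{p'}\le\ell_d(c')$.
\end{proof}

\begin{lem}\label{l-count}
Suppose that all sites of $C$ are $<V$. Then every configuration over $C$ satisfies
\[
A(h)+z(h)\ge\#\{u: h\le[\alpha+M_1-V]_u\}.
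\]
\end{lem}

\begin{proof}
We assume $A(h)+z(h)<u\le N_1$ and show that $[\alpha+M_1-V]_u<h$.

A variable of $X_{t+1}$ that is $<L_{t+1}-h$ lies in the rod of a variable of $X_t$, which is then also $<L_{t+1}-h$. Different variables lie in different rods. By induction on $t$, at most $A(h)+z(h)$ variables of $X_t$ are $<L_{t+1}-h$. Similarly, all variables of $X_t$ are $<V+(t-1)k$.

Choose $t$ with $N_{t+1}<u\le N_t$, and put $g=N_t-u+1$. Then $X_t$ has $g$ variables at sites $\zeta_1<\cdots<\zeta_g$ that are $\ge L_{t+1}-h$. Since these are separated, the sites $\zeta_l-(l-1)k$ increase strictly. They are $\ge L_{t+1}-h$ and $<V+(t-g)k$, and at most $n_{t,p}$ of them have color $p$. Counting color by color, we find at least $g$ cells $(p,i)$ of depth at least $t$ with
\[
i-E_{t,p}<(V-L_{t+1})_p+h+(t-g)k .
\]
Since $L_{t+1}=M_1+a_1+\cdots+a_t+E_t+(N_1-N_t+t-1)k$, this inequality reads
\begin{equation}\label{e-small}
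\ell_t(p,i)<h-(N_1-u)k .
\end{equation}
There are $N_t-N_{t+1}\ge g$ cells of depth exactly $t$. By Lemma \ref{l-order}, we may choose our $g$ cells among them. Let $c'$ be one of the chosen cells. Any cell $c$ of depth $d<t$ has $\ell_d(c)\le\ell_d(c')\le\ell_t(c')$. On cells of depth $d$, the function $i+\alpha+M_1-V$ equals $\ell_d$. It is therefore less than the right side of \eqref{e-small} on at least $N_1-N_t+g=N_1-u+1$ cells, and so is its $u$th largest value.
\end{proof}

\section{The constant term identity of type $A_r$}\label{s-proof}

The following recursion expresses $Z_1$ as a product of $r$ explicit factors.

\begin{thm}\label{t-general}
For all admissible data,
\[
Z_1=Z_2\cdot\frac{\Pi(\alpha+b_1)\,\Pi(k)}{\Pi(\alpha)\,\Pi(b_1)\,(q)_k^{N_1}}\prod_{p}n_{1,p}! .
\]
\end{thm}

Write $N=N_1$. For each $p$ take the $n_{1,p}$ largest sites of color $p$ that are $<L_1$, and list all these sites as $\xi_1<\cdots<\xi_N$. Write $\xi_u=(L_{1,p_u}-1-i_u,\,p_u)$, so that $(p_u,i_u)$ runs over the cells, and put
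\[
\eta_u=\xi_u-(N-u)k,\qquad \sigma_u=i_u+(N-u)k .
\]
The $\eta_u$ are separated. Let $U$ be the union of their rods.

Let $W$ be balanced. We have $\xi_u<W-h$ exactly when $h\le i_u+(W-L_1)_{p_u}$, so by (B1) these numbers decrease weakly with $u$. Therefore
\begin{equation}\label{e-sorted}
[W-L_1]_u=\sigma_u+(W-L_1)_{p_u},
\end{equation}
and $\eta_u<W-h$ exactly when $h\le[W-L_1]_u$. As a rod contains at most one member of a separated set, we obtain for every separated $S\subseteq U$
\begin{equation}\label{e-below}
\#\{\zeta\in S:\zeta<W-h\}\le\#\{u:h\le[W-L_1]_u\}.
\end{equation}

All sites of $U$ are $<L_1+k$. If $n_{1,p}>0$, the rod of $\eta_N=\xi_N$ contains all $k$ sites $(j,p)$ with $L_{1,p}\le j<L_{1,p}+k$. It follows that
\[
C=\{\zeta\in U:\zeta<L_1\}\cup\{\zeta:L_1\le\zeta<M_1\}
\]
fits level $1$.

\begin{lem}\label{l-factor}
At $x_0=1$ we have
\[
G_1(C)=Z_1\frac{\Pi(\alpha)}{\Pi(0)},\qquad G_2(U)=Z_2\frac{\Pi(\alpha+b_1)}{\Pi(a_1+b_1)},
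\]
where $G_2(U)$ means $1$ if $r=1$.
\end{lem}

\begin{proof}
Consider a configuration over $C$. We have $A(h)\le\#\{u:h\le[0]_u\}$; this is \eqref{e-below} with $W=L_1$ if $h\ge0$, and is trivial if $h<0$. Lemma \ref{l-count} with $V=M_1$ now gives
\[
z(h)\ge\#\{u:[0]_u<h\le[\alpha]_u\}.
\]
By Lemma \ref{l-poly}, $G_1(C)$ vanishes at $x_0=q^h$ at least to this order. These orders add up to $\delta_1$, so the degree bound and the constant term force
\[
G_1(C)=Z_1\prod_{u=1}^N\ \prod_{[0]_u<h\le[\alpha]_u}(1-q^h/x_0).
\]
This proves the first formula.

The second formula is trivial for $r=1$, where $\alpha=a_1$. Let $r\ge2$. By Lemma \ref{l-order} with $V=L_1$, the cells of depth $1$ carry the $N_1-N_2$ smallest values of $i+a_1+b_1$. They also carry the smallest values of $i+\alpha+b_1$, which agrees with it on these cells and is at least as large on the others. Thus $[\alpha+b_1]_u=[a_1+b_1]_u$ for $u>N_2$.

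Apply Lemma \ref{l-count} to the data that start at level $2$, with the set $U$ and $V=L_1+k$. For these data, $i$ and $\alpha$ are replaced by $i-e_{2}$ and $\alpha-a_1$, on the cells of depth at least $2$. Since
\[
M_2-V=b_1+a_1+e_2+(N_1-N_2)k,
\]
the lemma says that $A(h)+z(h)\ge\#\{u\le N_2:h\le[\alpha+b_1]_u\}$. By \eqref{e-below} with $W=L_2$, we have $A(h)\le\#\{u\le N_2:h\le[a_1+b_1]_u\}$. Hence
\[
z(h)\ge\#\{u:[a_1+b_1]_u<h\le[\alpha+b_1]_u\}.
\]
These orders add up to the sum of $\alpha-a_1$ over all cells, which is $\delta_2$. We conclude as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-general}]
We evaluate \eqref{e-sum} for $G_1(C)$ at $x_0=1$. A configuration contributes only if $z(0)=0$, and then $A(0)=N$ by Lemma \ref{l-count}. So $X_1$ occupies sites $\zeta_1<\cdots<\zeta_N<L_1$. They lie in different rods of $U$, whence $\zeta_u\ge\eta_u$. On the other hand, the sites $\zeta_u+(N-u)k$ increase strictly, are $<L_1$, and include $n_{1,p}$ sites of color $p$. By the choice of the $\xi_u$, this gives $\zeta_u+(N-u)k\le\xi_u$. Hence $\zeta_u=\eta_u$ for all $u$.

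Thus \eqref{e-sum} reduces to $\prod_pn_{1,p}!$ equal terms, in which $R_2=G_2(U)$. Let $y_u$ be the variable placed at $\eta_u$, and abbreviate $a=a_{1,p_u}$, $b=b_{1,p_u}$, and $\sigma=\sigma_u$. Then
\[
\omega_1(y_u)=\frac{(q)_{a+b+\sigma}}{(q)_{b+\sigma}}\prod_{l=1}^{b}(1-q^{-\sigma-l}).
\]
By the description of $C$, the part of the denominator in \eqref{e-sum} that belongs to $y_u$ is
\[
\prod_{w\ne u}\bar\rho(y_u,y_w)\prod_{l=1}^{b}(1-q^{-\sigma-l})\prod_{l=1}^k\frac{1-q^{-l}}{1-q^{-\sigma-l}} .
\]
The reciprocal of the last product is $q^{-k\sigma}(q)_{k+\sigma}/\big((q)_\sigma(q)_k\big)$.

Next, $\rho(x,y)/\bar\rho(x,y)=\prod_{e\in I(p,p')}(-q^ex/y)$. So an unordered pair of variables contributes $q^{k^2}$ to $\prod_{u\ne w}\rho(y_u,y_w)/\bar\rho(y_u,y_w)$ if the colors differ, and $q^{k(k+1)}$ if they agree. The total is $q^{k\sum_u\sigma_u}$, which cancels the other powers of $q$. Using \eqref{e-sorted} with $W=L_1$, $L_1+k$, $M_1$, and $L_2$, we arrive at
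\[
G_1(C)=G_2(U)\,\frac{\Pi(a_1+b_1)\,\Pi(k)}{\Pi(b_1)\,\Pi(0)\,(q)_k^N}\prod_pn_{1,p}!
\]
at $x_0=1$. Now substitute Lemma \ref{l-factor}.
\end{proof}

\section{The Baker--Forrester and Aomoto identities}\label{s-special}

To deduce Theorem \ref{t-main} we describe the cyclic colorings. Write $\nu_u=\nu_u^{(n)}$, and let $p_u$ be the color of $u$.

\begin{lem}\label{l-cyclic}
Suppose that a coloring is cyclic, and number the colors so that their last occurrences come in the order $K,\dots,2,1$. Then the pairs $(\nu_u,p_u)$ decrease lexicographically. Conversely, if these pairs decrease for some numbering, then the coloring is cyclic.
\end{lem}

\begin{proof}
For a cyclic coloring the $\nu_u$ decrease weakly. Suppose that $u<u'$ and $\nu_u=\nu_{u'}\ge1$, and let $w$ and $w'$ be the next occurrences of their colors. If $w>w'$, then $\nu_u^{(w')}=0<1=\nu_{u'}^{(w')}$, which is impossible. So $w<w'$, and $p_u>p_{u'}$ follows by induction on $\nu_u$.

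Conversely, suppose that the pairs decrease. Given $N$, the vector $E$ with $E_p=\nu_N+\chi(p<p_N)$ is balanced, and $u\le N$ exactly when $\nu_u\ge E_{p_u}$. For such $u$ we have $\nu_u^{(N)}=\nu_u-E_{p_u}$, and this decreases weakly because $E$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Number the colors as in Lemma \ref{l-cyclic}, and let $E_s$ be the vector $E$ of its proof for $N=N_s$. Take $L_1=0$, $e_s=E_s-E_{s-1}$, and constant vectors $b_1=b$ and $a_1,\dots,a_r$. Then $M_s$ and $L_{s+1}$ differ from $E_s$ by constants, so the data are admissible. Moreover $b_{s,p_u}$ and $M_{s,p_u}$ are the numbers $b_{s,u}$ and $M_{s,u}$ of the introduction, and $Z_1=\CT_xH$.

For the data that start at level $s$, the cells are the pairs $(p_u,\nu_u^{(N_s)})$, and $\alpha$ takes the values $\alpha_{s,u}$. The sequences $\nu_u^{(N_s)}$, $\alpha_{s,u}$, and $\nu_u^{(N_s)}+b_{s,u}$ all decrease weakly; for $s\ge2$ the last is $\nu_u^{(N_{s-1})}$ plus a constant. So no sorting is needed in Theorem \ref{t-general}, and it gives \eqref{e-main}.
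\end{proof}

For $r=1$ and $q=1$, a color used $m$ times followed by $n-m$ new colors gives Theorem \ref{t-forrester}. The product of Baker and Forrester has $\prod_{u<w}(x_u/x_w)_{k+1}(qx_w/x_u)_{k+1}$ inside a component. This is our factor times $\prod_{u<w}(1-tx_w/x_u)/(1-x_w/x_u)$, where $t=q^{k+1}$. By \cite[III, (1.4)]{mac}, symmetrizing shows that their constant term is ours with each $n_{1,p}!$ replaced by $\prod_{i=1}^{n_{1,p}}(1-t^i)/(1-t)$. This recovers the theorem of \cite{zhou25}, in which the variables outside all components are treated as components of size one.

Taking $a_1=(a+1,\dots,a+1,a,\dots,a)$ in Theorem \ref{t-general} puts an Aomoto factor on a union of components. For $r=1$, $q=1$, and components of size one, this is Aomoto's identity.

\begin{rem}\rm
With Aomoto factors, Theorem \ref{t-general} applies to every coloring when $N_s=n+1-s$. Here $e_{s+1}$ is the unit vector of some color $p$. Choose $a_s$ to be an integer plus a vector of zeros and ones so that $L_{s+1}$ is, up to a constant, $(1,\dots,1,0,\dots,0)$ with $p-1$ ones. Then $M_{s+1}$ is balanced too.
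\end{rem}

\section{On the cyclicity hypothesis}\label{s-converse}

We now prove Theorem \ref{t-converse}. Let $q=1$, $x_0=1$, $r=2$, $N_1=n$, and $N_2=m$, and write $x_u$ for $x_{1,u}$. Let $\nu_1^*\ge\cdots\ge\nu_n^*=0$ be the $\nu_u$ in decreasing order. The idea is to compare the zeros in $a_1$ at $k=0$ with those for large $k$.

For $k\ge1$, let $\langle g\rangle=\CT(gH_0)/\CT H_0$, where
\[
H_0=\prod_{u=1}^n(1-x_u)^a(1-1/x_u)^b\prod_{u\ne w}(1-x_u/x_w)^k .
\]
Put $\Delta(x)=\prod_{u\ne w,\,u\sim w}(1-x_u/x_w)$ and $z^{\overline l}=\Gamma(z+l)/\Gamma(z)$. At $q=1$ the order of the variables within a level is immaterial, so the case $r=1$ of Theorem \ref{t-main} gives
\begin{equation}\label{e-Delta}
\langle\Delta\rangle=\prod_{u=1}^n(\nu_u^*+1)
\frac{(a+b+1+(n-u)k)^{\overline{\nu_u^*}}\,(1+(n-u+1)k)^{\overline{\nu_u^*}}}
{(a+1+(n-u)k)^{\overline{\nu_u^*}}\,(b+1+(n-u)k)^{\overline{\nu_u^*}}}.
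\end{equation}

In this section $e_j$ is an elementary symmetric polynomial. Let $P_\kappa$ be the monic Jack polynomial with parameter $1/k$, extended to all $\kappa_1\ge\cdots\ge\kappa_n$ in $\ZZ$ by $P_{\kappa+(1^n)}=e_nP_\kappa$. We use three known facts.
\begin{itemize}
\item[(J1)] The $P_\kappa$ are a basis of the symmetric Laurent polynomials, orthogonal for the weight $\prod_{u\ne w}(1-x_u/x_w)^k$. As $k\to\infty$, $P_\kappa$ tends to $\prod_je_j^{\kappa_j-\kappa_{j+1}}$, where $\kappa_{n+1}=0$ \cite[VI.10]{mac}. In particular, the expansion coefficients of a fixed symmetric Laurent polynomial converge.
\item[(J2)] Kadell's integral \cite{kadell}, in constant term form, states that for large $a$,
\[
\langle P_\kappa\rangle=P_\kappa(1^n)\prod_{j=1}^n\frac{(-b-(j-1)k)^{\overline{\kappa_j}}}{(a+1+(n-j)k)^{\overline{\kappa_j}}}.
\]
Negative parts are covered because $e_n^{-1}H_0$ is $(-1)^n$ times $H_0$ with $(a,b)$ replaced by $(a-1,b+1)$.
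\item[(J3)] By the Cauchy identity and the norm formula \cite[VI.10]{mac}, for $y=(y_1,\dots,y_m)$ and a partition $\kappa$ with at most $m$ parts,
\[
\CT_y\frac{P_\kappa(y)\prod_{i\ne j}(1-y_i/y_j)^k}{\prod_{i,l}(1-z_l/y_i)^{k}}
=\frac{(mk)!}{k!^m}P_\kappa(z)\prod_{j=1}^m\frac{((m-j+1)k)^{\overline{\kappa_j}}}{((m-j)k+1)^{\overline{\kappa_j}}}.
\]
The left side is $0$ if $\kappa_m<0$.
\end{itemize}

\begin{lem}\label{l-R}
For $a_2=1$, the constant term of the factors of $H$ that involve the second level, taken in the variables of that level, is $R(1-x_1,\dots,1-x_n)$ for a homogeneous polynomial $R$ of degree $m$. As $k\to\infty$, $R/R(1^n)$ tends to $e_m/\binom nm$.
\end{lem}

\begin{proof}
Write the constant term as an integral over large circles. By the choice of $b_{2,u}$, all powers of $x_{2,u}$ cancel, and the integrand is a product of powers of differences. The substitution $x_{2,u}=1-y_u$, $x_w=1-z_w$ then gives
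\[
R(z)=\CT_y\ y_1\cdots y_m\prod_{u\ne w\le m}(1-y_u/y_w)^{k_{uw}}\prod_{u\le m,\,w\le n}(1-z_w/y_u)^{-k_{uw}} .
\]
Let $\Delta_m(y)$ be the analog of $\Delta$ for $[m]$. Symmetrize $y_1\cdots y_m\Delta_m(y)\prod_{u\sim w}(1-z_w/y_u)^{-1}$ in $y$, and expand the result as $\sum_\kappa c_\kappa(z)P_\kappa(y)$. Apply (J3). Only partitions with $|\kappa|\le m$ contribute, and their coefficients $c_\kappa(z)$ converge as $k\to\infty$.

The product over $j$ in (J3) stays bounded unless $\kappa_m>0$, that is, unless $\kappa=(1^m)$. In that case it is asymptotic to $mk$, and $P_\kappa=e_m$. By orthogonality, $c_{(1^m)}$ is the value of \eqref{e-Delta} for the coloring of $[m]$ with $a=b=0$, and this has a positive limit. So the term $\kappa=(1^m)$ dominates.
\end{proof}

For large $k$, let $\varphi_k(A,B)$ be the value of $\langle\Delta\, R(1-x)\rangle/\big(R(1^n)\langle\Delta\rangle\big)$ at $a=Ak$ and $b=Bk$. By (J2) it is a rational function of $A$ and $B$.

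\begin{lem}\label{l-limit}
Uniformly for complex $A$ with $|A-1|\le\frac12$,
\[
\lim_{k\to\infty}k\big(\varphi_k(A,1/k)-1\big)=\sum_{u=1}^m\frac1{A+n-u}.
\]
\end{lem}

\begin{proof}
Let $|A-1|\le\frac12$ and $|B|\le\frac12$. Suppose that $g$ is a symmetric Laurent polynomial whose terms have nonnegative total degree. Then only $P_\kappa$ with $\kappa_1\ge0$ occur in $g$. By (J1) and (J2), $\langle g\rangle$ is holomorphic for large $k$ and converges uniformly to a limit $\Lambda(g)$. The map $\Lambda$ is multiplicative, since for $B\ne0$ it is the restriction of the ring homomorphism given by
\[
e_j\longmapsto\binom nj\prod_{i=1}^j\frac{-(B+i-1)}{A+n-i}.
\]
By \eqref{e-Delta}, the limit of $\langle\Delta\rangle$ has no zeros. Symmetrizing and using Lemma \ref{l-R}, we find that, uniformly,
\[
\varphi_k(A,B)\longrightarrow\frac{\Lambda(e_m(1-x))}{\binom nm}=\prod_{u=1}^m\frac{A+B+n-u}{A+n-u},
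\]
where the last equality is the limit of Aomoto's identity. By homogeneity, $\varphi_k(A,0)=1$ for every large $k$. Cauchy's estimates in $B$ show that $k(\varphi_k(A,1/k)-1)$ tends to the derivative of the limit at $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-converse}]
Suppose that \eqref{e-cond} holds. Then there is an $i$ such that $[m]$ contains every $u$ with $\nu_u>i$ and no $u$ with $\nu_u<i$. Give the largest numbers to the colors of the $u\le m$ with $\nu_u=i$, and sort the indices by decreasing $(\nu_u,p_u)$. This preserves $[m]$ and the constant term, and the new coloring is cyclic by Lemma \ref{l-cyclic}. So Theorem \ref{t-main} gives a product formula.

Conversely, suppose that there is a product formula. Let $Q_k(a)$ be the constant term for $a_1=a$ and $a_2=b=1$; it is a polynomial in $a$. If we take $a_2=0$ instead, the second level contributes only a positive factor independent of $a$, and the constant term is a multiple of
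\[
Q_k^0(a)=\prod_{u=1}^n\big(a+1+(n-u)k+\nu_u^*\big).
\]
The product formula shows that $Q_k(a)/Q^0_k(a)$ is a function of $k$ times a quotient of products of factors $a+\lambda k+\gamma$, with constant $\lambda$ and $\gamma$. Since $Q_k$ is a polynomial for every $k$, the denominators cancel, and
\[
Q_k(a)=c(k)\prod_{j=1}^d(a+\lambda_jk+\gamma_j),\qquad c(k)\ne0 .
\]

Now $\varphi_k(A,1/k)$ is a multiple of $Q_k(Ak)/Q^0_k(Ak)$ by a factor independent of $A$. Take the logarithmic derivative in $A$. For $A$ near $1$ and different from the $-\lambda_j$, Lemma \ref{l-limit} gives
\[
\sum_{j=1}^d\frac1{A+\lambda_j+\gamma_j/k}-\sum_{u=1}^n\frac1{A+n-u+(1+\nu_u^*)/k}
=-\frac1k\sum_{u=1}^m\frac1{(A+n-u)^2}+o\Big(\frac1k\Big).
\]
The terms of order $1$ show that $d=n$ and, after renumbering, $\lambda_u=n-u$. The terms of order $1/k$ then show that
\[
\gamma_u=1+\nu_u^*+\chi(u\le m).
\]

At $k=0$ different colors do not interact. Applying Theorem \ref{t-main} to each color, we see that $Q_0(a)$ is a nonzero multiple of $\prod_u\big(a+1+\nu_u+\chi(u\le m)\big)$. Hence the multisets $\{\nu_u+\chi(u\le m)\}$ and $\{\nu_u^*+\chi(u\le m)\}$ are equal. Comparing sums of squares gives $\sum_{u\le m}\nu_u=\sum_{u\le m}\nu_u^*$, which is equivalent to \eqref{e-cond}.

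Finally, the initial segments of a cyclic coloring are cyclic, so Theorem \ref{t-main} applies to all of them. If a coloring is not cyclic, then $\nu_u^{(N)}<\nu_{u+1}^{(N)}$ for some $u<N$, and \eqref{e-cond} fails for $N_1=N$ and $N_2=u$.
\end{proof}

\section{Appendix: Complex parameters}\label{s-app}

Let $0<q<1$, and define $(z)_c=(z)_\infty/(q^cz)_\infty$ for complex $c$.

\begin{cor}
For a cyclic coloring, \eqref{e-main} holds for all complex $a_1,\dots,a_r,b,k$ with positive real parts, if $\CT_xH$ is understood as the mean of $H$ over the torus $|q^{M_{s,u}}x_{s,u}|=1$, with $x_0=1$.
\end{cor}

\begin{proof}
Put $z_{s,u}=q^{M_{s,u}}x_{s,u}$. Since $M_s$ is balanced for integer parameters, each number $\epsilon_{uw}+M_{s,w}-M_{s,u}$ is $0$ or $1$, and it does not depend on the parameters. In the new variables, every infinite product in the denominator of $H$ has the form $(cz)_\infty$. Here $z$ is a Laurent monomial in the $z_{s,u}$, and $c$ is a nonnegative power of $q$ times a nonconstant monomial in $q^{a_1},\dots,q^{a_r},q^b,q^k$. The numerator is entire in these $r+2$ quantities. So the mean of $H$ is holomorphic when they lie in the open unit disk, and so is the right side of \eqref{e-main}.

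By Theorem \ref{t-main}, the two sides agree when each quantity is a positive integer power of $q$. These powers accumulate at $0$, so the identity theorem, applied to one quantity at a time, completes the proof.
\end{proof}

\end{document}
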